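\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\ve}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The Bethe--Sommerfeld conjecture in a three-dimensional layer with a square integrable periodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the Schr\"odinger operator in the layer $\R^2\times(0,h)$ with Dirichlet or Neumann boundary conditions and a doubly periodic real potential. We prove that its spectrum has finitely many gaps. The thickness and the period lattice are arbitrary, and the potential need only be square integrable over a cell. We show that for all large $\lambda$: 1) one band contains a neighbourhood of $\lambda$ of radius $c\lambda^{-1/2}$, 2) the Fermi curve has length at least $c\lambda$, 3) for most quasimomenta, the spectral shift relative to a system of decoupled channels is unchanged by displacements of order $1/\lambda$.
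\end{abstract}

\section{Introduction and main results}

Let $\Gamma\subset\R^2$ be a lattice and let $h>0$. Our object is the operator
$$
H=-\Delta+V(x,y)\quad\text{in } L^2(\R^2\times(0,h)),
$$
with the Dirichlet condition on both boundary planes or the Neumann condition on both. The potential is real and satisfies
\begin{equation}\label{V}
V(x+\gamma,y)=V(x,y),\quad \gamma\in\Gamma,\qquad
\int_{\R^2/\Gamma}\int_0^h V^2\,dy\,dx<\infty .
\end{equation}
Such a potential has relative bound zero with respect to $\Delta$, so $H$ is self-adjoint and bounded below. Let $\Gamma^*=\{q:q\cdot\Gamma\subset2\pi\Z\}$ and $\T=\R^2/\Gamma^*$. By Floquet theory [RS], [Ku], $H$ is a direct integral of operators $H(k)$, $k\in\T$. Their eigenvalues $E_1(k)\le E_2(k)\le\dots$ are continuous in $k$ and tend to infinity uniformly. The spectrum of $H$ is the union of the bands $E_n(\T)$. The Bethe--Sommerfeld conjecture for $H$ says that the bands leave only finitely many gaps.

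In the whole space $\R^d$ the conjecture was proved for $d=2$ by Skriganov [S1] and by Dahlberg and Trubowitz [DT], for $d=3$ by Skriganov [S2], and for $d=4$ by Helffer and Mohamed [HM]. Parnovski [P] proved it for smooth potentials in all dimensions; see also Veliev [V]. Karpeshina [Ka] treated singular potentials in $\R^3$, including those of Coulomb type.

Less is known when one direction is confined. The question was raised for point interactions in a planar strip in [EGST]. For potentials in a strip, Beeken [Be] and Borisov [Bo] proved the conjecture when the ratio of the period to the width is small. The restriction appears because each Fourier coefficient of the free counting function becomes an oscillating series, which has to be bounded below at every large energy. The same difficulty occurs in a layer. We know of no earlier result that covers layers of arbitrary thickness, even for smooth potentials.

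Our goal is to prove the conjecture in the layer with no restriction on the geometry and no smoothness assumption.

\begin{theorem}\label{T1}
For each $\Gamma$ and $h$ there is $c>0$ with the following property. If $V$ satisfies \eqref{V}, then for all sufficiently large $\lambda$ the interval
$$
[\lambda-c\lambda^{-1/2},\ \lambda+c\lambda^{-1/2}]
$$
lies in a single band of $H$. In particular, $H$ has finitely many spectral gaps.
\end{theorem}

\noindent{\bf Remark.} 1) The theorem covers all bounded measurable potentials. It also covers point singularities of order less than $3/2$, in particular Coulomb singularities.

2) It does not follow from the results in $\R^3$. After reflection in the boundary planes, $H$ sees only one value of the third quasimomentum. Thus the spectrum of $H$ is only a subset of the spectrum of the reflected operator.

3) The proof gives no explicit bound for the last gap, and we do not claim that the exponent $-1/2$ is optimal.

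\begin{corollary}\label{T2}
For large $\lambda$ the Fermi curve $\{k\in\T:\lambda\in\sigma(H(k))\}$ has one-dimensional Hausdorff measure at least $c\lambda$, where $c=c(\Gamma,h)>0$.
\end{corollary}

This is the order of its length for $V=0$.

Both statements follow from two results on counting functions. After a dilation and a shift of the energy, {\bf we assume that $h=\pi$ and that $V$ has mean zero.} Extend $V$ to an even $2\pi$-periodic function of $y$ and write
$$
V(x,y)=\sum_{Q=(q,j)\in\Lambda}V_Q\,e^{i(q\cdot x+jy)},\qquad \Lambda=\Gamma^*\times\Z .
$$
Then $V_0=0$, $V_{-Q}=\overline{V_Q}$, $V_{(q,-j)}=V_{(q,j)}$ and $\sum|V_Q|^2<\infty$.

We call a point $\xi=(\eta,m)$ of $\Lambda_k=(k+\Gamma^*)\times\Z$ a {\bf site}, and we call $m$ its {\bf channel}. Let $\varsigma=-1$ in the Dirichlet case and $\varsigma=1$ in the Neumann case. Put
\begin{equation}\label{defT}
v_m=\varsigma V_{(0,2m)},\qquad \rho_m=\lambda-m^2-v_m,\qquad T(\xi)=|\eta|^2-\rho_m .
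\end{equation}
The sequence $v_m$ is real, even and bounded. Define
$$
N(\lambda,k)=\#\{n:E_n(k)<\lambda\},\qquad N_0(\lambda,k)=\#\{\xi\in\Lambda_k:T(\xi)<0\},
$$
where $N_0$ counts only the channels $m\ge1$ in the Dirichlet case and $m\ge0$ in the Neumann case. Let $\bP$ be the normalized Lebesgue measure on $\T$, and let $\bE$ be the corresponding mean.

\begin{theorem}\label{T3}
There are $\kappa,c>0$, depending only on $\Gamma$, such that for $\delta=\kappa/R$, $s=(\delta/R,0)\in\R^2$ and all large $R$,
$$
\bP\bigl\{k:\ N_0(R^2-\delta/5,k)=N_0(R^2+\delta/5,k+s)+1\bigr\}\ge c .
$$
\end{theorem}

\begin{theorem}\label{T4}
Let $\lambda,\lambda'=R^2+O(R^{-1})$ and $s=O(R^{-2})$ as $R\to\infty$. Then
$$
\bP\bigl\{k:\ N(\lambda,k)-N_0(\lambda,k)=N(\lambda',k+s)-N_0(\lambda',k+s)\bigr\}\to1 .
$$
\end{theorem}

\noindent{\bf Remark.} 1) Theorem \ref{T3} produces a level that crosses the energy while no other level is nearby. The principle that one unpaired channel prevents a gap underlies the finite gap criteria for matrix Hill operators in [MV] and [CK, Corollary 1.3]. It also underlies the constructions of simple eigenvalues in [V], [Ka], [P].

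2) The division into resonant and non-resonant sites is standard [V], [Ka], [P], and counting functions are compared in the mean over $k$ in [PS]. Here we neither show that $N-N_0$ is small nor estimate Fourier coefficients of $N_0$ from below. We show that $N-N_0$ varies more slowly than $N_0$.

\medskip
Section 2 contains the proof of Theorem \ref{T3}. In Section 3 we estimate the interaction of two sites. In Section 4 we invert the resonant blocks. In Section 5 we prove Theorems \ref{T4} and \ref{T1} and Corollary \ref{T2}. Three auxiliary lemmas are proved in the Appendix.

\section{The decoupled channels}

From now on $R$ is large and $|\lambda-R^2|\le1$. We write $a\lesssim b$ for $a\le Cb$, where $C$ may depend on $\Gamma$ and $V$. Means are computed from
\begin{equation}\label{unf}
\bE\sum_{\eta\in k+\Gamma^*}f(\eta)=\frac1{|\T|}\int_{\R^2}f(\eta)\,d\eta,\qquad d\eta=\tfrac12\,d\tau\,d\theta ,
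\end{equation}
where $\tau=T(\eta,m)$ and $\theta$ is the polar angle of $\eta$. In particular, each channel contains on average $O(\alpha)$ sites with $|T|\le\alpha$.

Let $q\ne0$ and measure $\theta$ from $q$. For fixed $\tau$ we have $T(\eta+q,m')=2|\eta||q|\cos\theta+{\rm const}$. Thus Lemma \ref{A1} gives
\begin{equation}\label{tan}
\bigl|\{\eta:\ |\eta|\ge r,\ |T(\eta,m)|\le\beta,\ |T(\eta+q,m')|\le\beta\}\bigr|
\lesssim\beta^{3/2}(r|q|)^{-1/2}.
\end{equation}

In the rest of this section $\lambda=R^2$ and $\delta=\kappa/R$ with $0<\kappa\le1$. A site is called {\it close} if $m\ge0$ and $|T|\le4\delta$. For $0<\ve<1/4$ put $\cM=\Z\cap[\ve R,(1-\ve)R]$.

\begin{lemma}\label{L21}
Let $n(k)$ be the number of close sites with $m\in\cM$. Then
$$
\bE\,n(n-1)\le C_\ve\kappa^2+o(1),\qquad R\to\infty,
$$
where $C_\ve$ depends only on $\ve$ and $\Gamma$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\ve$. For $m\in\cM$ we have $r_m=\sqrt{\rho_m}\asymp R$. The condition $|T|\le4\delta$ defines an annulus of radius $r_m$ and thickness $O(\delta/R)$. By \eqref{unf}, we must sum the areas of intersection of two such annuli whose centres differ by $q\in\Gamma^*$. If $q=0$, then $m\ne m'$ and the annuli are disjoint.

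Let $d=|q|>0$; we may assume $d\le3R$. Let $x$ be the distance from $d$ to the set $\{r_m+r_{m'},\,|r_m-r_{m'}|\}$.

Suppose that $x\ge1/R$. At a point of the intersection put $p=|\eta|$ and $p'=|\eta+q|$, and let $\gamma$ be the angle between $\eta$ and $\eta+q$. Heron's formula reads
$$
(2pp'\sin\gamma)^2=(p+p'+d)(p+p'-d)(d+|p-p'|)(d-|p-p'|).
$$
The second and fourth factors are at least $x/2$, and their sum is $\asymp R$. Hence $\sin\gamma\gtrsim\sqrt{dx}/R$. The map $\eta\mapsto(p,p')$ is at most two-to-one and has Jacobian $\sin\gamma$. So the area is $\lesssim\delta^2R^{-1}(dx)^{-1/2}$.

Each shell $l\le d<l+1$ contains $O(l+1)$ lattice points. The $O(1)$ shells that meet the set $\{x\le1\}$ contribute $O(R)$ to $\sum_q(dx)^{-1/2}$. The other shells contribute $\lesssim R^{1/2}\sum_{1\le l\le3R}l^{-1/2}\lesssim R$. Summing over $m,m'$ we obtain $O(\delta^2R^2)=O(\kappa^2)$. For large $R$ this constant does not depend on $V$.

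Suppose now that $x<1/R$ and $D\le d<2D$, with $D$ dyadic. By \eqref{tan}, the area is $\lesssim R^{-2}D^{-1/2}$. Divide the real line into intervals of length $1/R$. By the Cauchy--Schwarz inequality, the number of triples $(m,m',q)$ in question is $\lesssim(n_1n_2)^{1/2}$, where
\begin{align*}
n_1&=\#\{(q,q'):\ |q|,|q'|\le2D,\ \bigl||q|-|q'|\bigr|\le1/R\},\\
n_2&=\#\{(m_1,\dots,m_4)\in\cM^4:\ |r_{m_1}+r_{m_2}-r_{m_3}-r_{m_4}|\le1/R\}.
\end{align*}
Since $r_m=\sqrt{R^2-m^2}+O(1/R)$, Lemma \ref{A2} gives $n_1\lesssim D^2\log^2R$ and $n_2\lesssim R^{8/3}$. The total area is therefore $\lesssim\sum_DR^{-2/3}D^{1/2}\log R\lesssim R^{-1/6}\log R$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T3}.} Call a site {\it crossing} if
$$
R/4\le m\le R/2,\qquad \eta_1\ge R/2,\qquad -3\delta/4\le T(\xi)\le-\delta/4 .
$$
Let $n_c$ be the number of crossing sites. By \eqref{unf}, $\bE n_c\ge c_1\kappa$, and the mean number of close sites with $m\notin\cM$ is at most $C_1\ve\kappa$. Here $c_1,C_1>0$ depend only on $\Gamma$.

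The indicator of the event $n_c=n=1$ is at least $n_c-n(n-1)$. So there is a set of $k$ of measure at least
$$
(c_1-C_1\ve)\kappa-C_\ve\kappa^2-o(1)
$$
on which exactly one site is close, and this site is crossing. We make this bound positive by choosing first $\ve$ and then $\kappa$.

Take such a $k$ and replace it by $k+s$. Then $T$ changes by $2\eta_1\delta/R+\delta^2/R^2$. At the crossing site, $T$ passes from a value $\le-\delta/4$ to a value $\ge\delta/4$. At every other site with $m\ge0$, it keeps its sign and remains at least $\delta$ in modulus. Indeed, the change is at most $3\delta$ if $|\eta|\le1.2R$, and both values are large and positive otherwise. This proves the theorem. \qed

\section{Pair estimates}

Put $\xi^*=(\eta,-m)$ and $\cH=\{u\in\ell^2(\Lambda_k):u(\xi^*)=\varsigma u(\xi)\}$. Define the Hermitian matrix
$$
W(\xi,\xi')=V_{\xi-\xi'}\quad\text{for }\xi'\ne\xi^*,\qquad W(\xi,\xi^*)=0 .
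$$
The omitted entries act on $\cH$ as multiplication by $v_m$. Hence odd or even extension in $y$, followed by the Fourier expansion, identifies $H(k)-\lambda$ with the restriction of $T+W$ to $\cH$.

For almost every $k$ the function $T$ has no zeros, and we set
$$
J=\sign T,\qquad K=|T|^{-1/2}W|T|^{-1/2}.
$$
The operator $J-I$ has finite rank. The operator $K$ is Hilbert--Schmidt, since $\sum T(\xi)^{-2}<\infty$. We denote the Hilbert--Schmidt norm by $\|\cdot\|_2$.

Norms are taken on the whole space $\ell^2(\Lambda_k)$. For an operator that commutes with the reflection $\xi\mapsto\xi^*$, we let $n_-$ be the number of negative eigenvalues of its restriction to vectors of parity $\varsigma$. The variational principle gives
\begin{equation}\label{ind}
N(\lambda,k)=n_-(J+K),\qquad N_0(\lambda,k)=n_-(J).
\end{equation}

Put $L=\log R$, and write $\tO(a)$ for $O(L^Ca)$ with some fixed $C$. A statement holds {\it for most} $k$ if it fails on a set whose measure tends to zero as $R\to\infty$, uniformly in $|\lambda-R^2|\le1$.

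Let $m_0$ be an integer nearest to $R$, and let $\Theta=\{\xi:|m|=m_0\}$ be the set of {\it threshold} sites. Then
\begin{equation}\label{thr}
|\rho_m|\ge R/3\qquad\text{for }|m|\ne m_0 .
\end{equation}
A channel is {\it polar} if $|m^2-R^2|\le R^{1.02}$. It is {\it special} if it is polar or if $|m|\le R^{0.02}$. There are $O(R^{0.02})$ special channels, and we use the same words for their sites.

A site is {\it admissible} if $|T|\ge R^{-2}$ and, in case it is special, $|T|\ge R^{-0.03}$. By \eqref{unf},
\begin{equation}\label{adm}
\bE\,\#\{\text{non-admissible sites}\}\lesssim R^{-0.01}.
\end{equation}
By a {\it pair} we mean an ordered couple $(\xi,\xi')$ of admissible sites, not both in $\Theta$, such that $\xi'\ne\xi,\xi^*$ and $|T(\xi)|\le|T(\xi')|$.

Finally, for $Y\ge1$ we define the truncation $K_Y$ of $K$. It keeps the entries with both sites in $\Theta$, and the entries with both sites outside $\Theta$ and $|\xi-\xi'|\le Y$. Its other entries are zero.

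\begin{lemma}\label{L31}
Let $L^{16}\le Y\le L^{3000}$. Then
\begin{equation}\label{all}
\bE\sum_{\rm pairs}\min\{1,|K(\xi,\xi')|^2\}\lesssim L^2 .
\end{equation}
Moreover, for most $k$ all sites are admissible and
\begin{gather}
\|K-K_Y\|_2^2\le L^3Y^{-1/4},\label{tail}\\
\sum_{|T(\xi)|\le2R^{-0.1}}\ \sum_{0<|Q|\le Y}\frac1{|T(\xi)T(\xi+Q)|}\le2Y^5 .\label{deep}
\end{gather}
\end{lemma}

\begin{proof}
Fix $Q=(q,j)\ne0$ and $0\le w\lesssim1$. We estimate the mean of
$$
\sum\min\Bigl\{1,\frac{w^2}{|T(\xi)T(\xi')|}\Bigr\}
$$
over the pairs with $\xi'=\xi+Q$. Let $\alpha\le\beta$ be the dyadic numbers with $\alpha/2<|T(\xi)|\le\alpha$ and $\beta/2<|T(\xi')|\le\beta$. There are four cases.

{\it 1) $|T(\xi')|>R^{1.01}$.} The mean number of sites with $|T|\le\alpha$ is $\lesssim\alpha(R+\sqrt\alpha)$. So the contribution is
$$
\lesssim w^2\sum_{\alpha\ge R^{-2}}\frac{R+\sqrt\alpha}{\max\{\alpha,R^{1.01}\}}\lesssim w^2LR^{-0.01}.
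$$

In the other cases $|T(\xi')|\le R^{1.01}$. Then $|m|\le2R$, $|Q|\le3R$, and each of $\alpha,\beta$ takes $O(L)$ values.

{\it 2) $q\ne0$ and $\xi$ is polar.} The terms with $\beta\ge R^{0.2}$ give $O(w^2LR^{0.02-0.2})$. Let $\beta<R^{0.2}$. One of the two sites lies outside $\Theta$, and by \eqref{thr} its horizontal component has length $\gtrsim\sqrt R$. Apply \eqref{tan} at this site and use $\alpha\ge R^{-0.03}$. For fixed $m,\alpha,\beta$ we get
$$
\lesssim w^2\beta^{1/2}R^{-1/4}\alpha^{-1}\le w^2R^{-0.12}.
$$
The total in this case is $\lesssim w^2L^2R^{-0.1}$.

{\it 3) $q\ne0$ and $\xi$ is not polar.} Now $|\eta|\ge R^{0.51}/2$. Fix $\tau=T(\xi)$, and let $\phi_m(\beta)$ be the measure of the angles $\theta$ for which
$$
|T(\xi+Q)-T(\xi)|=\bigl|2\xi\cdot Q+|Q|^2+v_{m+j}-v_m\bigr|\le2\beta .
$$
We claim that the sum over the non-polar channels satisfies
\begin{equation}\label{phi}
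\sum_m\phi_m(\beta)\lesssim a_Q(\beta+\sqrt\beta),\qquad a_Q=|Q|^{-1}+(R^{0.51}|q|)^{-1/2}.
\end{equation}
For $\beta\le1/2$, Lemma \ref{A1} gives $\phi_m(\beta)\lesssim\sqrt\beta\,\phi_m(1)$. So it is enough to consider $\beta\ge1$.

Project $\xi$ radially onto the sphere of radius $\varrho=\sqrt{\lambda+\tau}$. Since $|\xi|^2=\varrho^2-v_m$, the point moves by $O(1/R)$, and $\xi\cdot Q$ changes by $O(1)$. The angle $\theta$ is unchanged, and the new height $z_m=m+O(1/R)$ does not depend on $\theta$. Hence $\phi_m(\beta)\le\Phi(z_m)$, where $\Phi(z)$ is the angular measure, at height $z$, of the spherical zone
$$
\{\zeta\in\R^3:\ |\zeta|=\varrho,\ |2\zeta\cdot Q+|Q|^2|\le C\beta\}.
$$
The area element of the sphere is $\varrho\,dz\,d\theta$, and the zone has area $\lesssim\varrho\beta/|Q|$. Therefore $\int\Phi\,dz\lesssim\beta/|Q|$. Also, Lemma \ref{A1} gives $\Phi(z_m)\lesssim\sqrt\beta\,(R^{0.51}|q|)^{-1/2}$.

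The function $\Phi/2$ is a difference of two arccosines. Their arguments have the form $(a+bz)(\varrho^2-z^2)^{-1/2}$, truncated to $[-1,1]$. Thus $\Phi'$ is algebraic of bounded degree on each of boundedly many intervals, and $\Phi$ has $O(1)$ intervals of monotonicity. The points $z_m$ are $\frac12$-separated, so $\sum\Phi(z_m)\lesssim\int\Phi\,dz+\max\Phi(z_m)$. This proves \eqref{phi}.

Integrate \eqref{phi} over $|\tau|\le\alpha$. The contribution of this case is
$$
\lesssim a_Q\sum_{\alpha\le\beta}\alpha(\beta+\sqrt\beta)\min\Bigl\{1,\frac{w^2}{\alpha\beta}\Bigr\}
\le a_Q\sum_{\alpha\le\beta}\bigl(w^2+w^{3/2}(\alpha/\beta)^{1/4}\bigr)\lesssim L^2a_Qw^{3/2}.
$$
For the second term we used $\min\{1,t\}\le t^{3/4}$.

{\it 4) $q=0$.} Put $D_m=|j||2m+j|$. It is nonzero because $\xi'\ne\xi^*$, and $|T(\xi')-T(\xi)|=D_m+O(1)$. If $D_m$ exceeds a large constant $C_0$, then $|T(\xi')|\ge D_m/4$, and the channel $m$ contributes $\lesssim w^2L/D_m$. The sum over these $m$ is $\lesssim w^2L^2/|j|$. There are $O(1)$ couples $(m,j)$ with $D_m\le C_0$, and for them $m,j=O(1)$. Each of them contributes $\lesssim\int_{\R}\min\{1,\tau^{-2}\}\,d\tau\lesssim1$.

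Now take $w=|V_Q|$ and sum over $Q$. In case 3), H\"older's inequality gives
$$
\sum_{Y<|Q|\le3R}a_Q|V_Q|^{3/2}\lesssim\Bigl(\sum_{Y<|Q|\le3R}a_Q^4\Bigr)^{1/4}
\lesssim(Y^{-1}+LR^{-0.02})^{1/4}\lesssim Y^{-1/4}.
$$
Without the restriction $|Q|>Y$ the sum is $O(1)$. This proves \eqref{all}.

An entry of $K-K_Y$ either has $|Q|>Y$, or has $|Q|\le Y$ and exactly one site in $\Theta$. In the second situation both sites are polar. We are then in case 1), in case 2), or in case 4) with $D_m\gtrsim R$ and at most four values of $m$. Hence the part of \eqref{all} that comes from $K-K_Y$ is $\lesssim L^2Y^{-1/4}$. By Markov's inequality, for most $k$ the corresponding sum is at most $\frac12L^3Y^{-1/4}<1$. Then none of its terms is truncated. Together with \eqref{adm}, this gives \eqref{tail}.

Finally, take $w^2=Y^{-5}$ and sum over the pairs with $|Q|\le Y$ whose first site is not special. The exceptional couples in case 4) do not occur, so the mean is $\lesssim Y^3L^2Y^{-15/4}=o(1)$. For most $k$ the sum is less than $1$ and all sites are admissible. Sites with $|T|\le2R^{-0.1}$ are then not special. Thus each term in \eqref{deep}, suitably ordered, comes from one of these pairs, and each pair occurs at most twice. This proves \eqref{deep}.
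\end{proof}

\section{Resonant blocks}

We fix two scales and split the sites into two sets:
$$
M_0=L^{16},\quad M=M_0^{160},\qquad Z=\{\xi:|T(\xi)|\le R^{-0.1}\},\quad F=\Lambda_k\setminus Z .
$$
For a set $S$ of sites, let $B_S$ be the compression of $J+K_M$ to $\ell^2(S)$. We shall bound $B_F^{-1}$ in terms of the smaller scale $M_0$ alone. We begin with the threshold channels.

We use the following case of a theorem of Thomas (see [T] and [RS, Theorem XIII.100]).

\medskip
\noindent{\bf Theorem (Thomas).} {\it If $U\in L^2_{\rm loc}(\R^2)$ is real and periodic with respect to a lattice, then $-\Delta+U$ has purely absolutely continuous spectrum.}

\medskip
Consequently, a fixed number is an eigenvalue of the fibre of $-\Delta+U$ only for a null set of $k$.

\begin{lemma}\label{L41}
For most $k$ we have $\|B_\Theta^{-1}\|\le M_0$.
\end{lemma}

\begin{proof}
It is enough to consider sequences of $R,\lambda$ along which $\rho=\rho_{m_0}$ has a limit $\rho_\infty\in[-\infty,\infty]$. Fix $a>0$. Outside a set of $k$ of measure $O(a)$ we have $|T|\ge a$ on $\Theta$. Put
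$$
g(\eta)=\frac1{\max\{a,\,||\eta|^2-\rho|\}},\qquad I_q=\int_{\R^2}g(\eta)g(\eta+q)\,d\eta\le\int_{\R^2}g^2\le\frac{4\pi}a .
$$
Off this exceptional set, the part of $K$ that connects $m_0$ with $-m_0$ has mean squared Hilbert--Schmidt norm $\lesssim a^{-1}\sum_q|V_{(q,2m_0)}|^2=o(1)$. Since $a$ is arbitrary, this part tends to zero in measure. What remains of $B_\Theta$ is two copies of $J+K^\flat$, where $K^\flat$ is built from the planar potential $U=\sum_qV_{(q,0)}e^{iq\cdot x}$.

Let $\rho_\infty=\pm\infty$. Then $I_q\to0$ for each $q\ne0$. Indeed, by the Cauchy--Schwarz inequality, the region where one of the two values of $|T|$ exceeds $A$ contributes $O((Aa)^{-1/2})$. For fixed $A$ the remaining region is eventually empty, or its area tends to zero by \eqref{tan}. Dominated convergence gives $\sum_q|V_{(q,0)}|^2I_q\to0$. Hence $\|K^\flat\|\to0$ in measure.

Let $\rho_\infty$ be finite. For almost every $k$ it is not an eigenvalue of the fibre of $-\Delta$, nor of the fibre of $-\Delta+U$. For such $k$ the operator $J+K^\flat$ converges in norm to an injective compact perturbation of the identity. The limit is therefore invertible.

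Since $M_0\to\infty$, the lemma follows in both cases.
\end{proof}

A site is {\it active} if it lies outside $\Theta$ and $R^{-0.1}<|T|\le R^{0.2}$. We join two active sites by an edge if their distance is at most $M$. A {\it line} of direction $\nu$ is a set $\ell=\xi+\Z\nu$, where $\nu$ is a primitive vector of $\Lambda$. We denote by $I(\ell)$ the finite set of its active sites.

\begin{lemma}\label{L42}
For most $k$ each connected component of the graph of active sites lies on a line.
\end{lemma}

\begin{proof}
It is enough to exclude a site $\xi$ with two non-parallel edges $Q_i=(q_i,j_i)$, $i=1,2$. Such a site satisfies $|\xi\cdot Q_i|\lesssim R^{0.2}$ and $|\xi|=R+O(1)$. Since $|Q_1\times Q_2|\gtrsim1$, it lies within distance $\tO(R^{0.2})$ of one of the two points $\pm R\,(Q_1\times Q_2)/|Q_1\times Q_2|$.

If $Q_1\times Q_2$ is vertical, then $\rho_m=|\eta|^2-T=\tO(R^{0.4})$, which contradicts \eqref{thr}. Otherwise the horizontal part of $Q_1\times Q_2$ has length $|j_2q_1-j_1q_2|\gtrsim1$, and so $|\eta|\gtrsim R/M^2$. Then $m$ takes $\tO(R^{0.2})$ values, $|\tau|\le R^{0.2}$, and $\theta$ lies in a set of measure $\tO(R^{-0.8})$. There are $O(M^6)$ choices of $Q_1,Q_2$. By \eqref{unf}, the mean number of such sites is $\tO(R^{-0.4})$.
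\end{proof}

\begin{lemma}\label{L43}
Let $\nu\in\Lambda$ be primitive and let $0<\ve\le1/4$. The mean number of lines $\ell\subset\Lambda_k$ of direction $\nu$ for which $B_{I(\ell)}$ has an eigenvalue in $[-\ve,\ve]$ is $\lesssim\ve L^2+\sqrt\ve$, uniformly in $\nu$.
\end{lemma}

\begin{proof}
Call these lines {\it bad}. Call a line {\it strong} if
$$
\sum_{\xi,\xi'\in\ell\setminus\Theta}\min\{1,|K(\xi,\xi')|^2\}\ge1/16 .
$$
By \eqref{adm} and \eqref{all}, the mean number of strong lines of direction $\nu$ is $\lesssim L^2$. By \eqref{unf}, the mean number of lines with a given property is $|\T|^{-1}$ times the measure of the set of such lines in $(\R^2\times\Z)/\Z\nu$.

Let $\nu=(q,j)$. Choose Cartesian coordinates $\eta=(u,u')$ in which the $u$-axis is orthogonal to $q$. Translation by $\nu$ does not change $u$. So a line is determined by $u$ and by the orbit of $(u',m)$. Fix this orbit. Then
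$$
T(\xi+n\nu)=t_n-e,\qquad e=-u^2,\qquad t_n=|\nu|^2(n+a)^2+b+O(1),
$$
where $t_n,a,b$ do not depend on $u$. Since $|\nu|\gtrsim1$ and $|x^2-x_0^2|\ge(|x|-|x_0|)^2$, we have
\begin{equation}\label{dens}
\sup_{e\in\R}\sum_n(1+|t_n-e|)^{-1}\lesssim1 .
\end{equation}

Cut the $e$-axis at the integers and at the points $t_n\pm R^{-0.1}$ and $t_n\pm R^{0.2}$. On each of the resulting intervals $\Delta$, the indices $n$ of the active sites do not change. By \eqref{dens}, each unit interval meets $O(1)$ of the intervals $\Delta$. The rows of $W$ have bounded $\ell^2$-norms, so Lemma \ref{A3} applies on each $\Delta$. If $e<0$ belongs to the set $U$ of that lemma, then the corresponding line is strong.

Let $C_2$ be a large constant, and consider first $e\le-C_2$. The weight in $|du|=\frac12|e|^{-1/2}|de|$ varies by a bounded factor on each enlarged interval $\Delta^*$ of Lemma \ref{A3}. These enlarged intervals have bounded overlap. Hence the measure of the bad $u$ in this range is at most $C\ve$ times the measure of the strong $u$. Integration over the orbits gives $O(\ve L^2)$.

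In the range $-C_2<e\le0$, the bad $e$ have measure $O(\ve)$. So the bad $u$ have measure $O(\sqrt\ve)$. By Lemma \ref{A3}, there are none unless $t_n=O(1)$ for some $n$. The orbits with this property have measure at most
$$
\sum_m\bigl|\{u':|u'^2-\rho_m|\le C\}\bigr|\lesssim\sum_{\rho_m\ge-C}(1+|\rho_m|)^{-1/2}\lesssim1 .
$$
This gives the term $\sqrt\ve$.
\end{proof}

\begin{theorem}\label{T44}
For most $k$ we have $\|B_F^{-1}\|\le2M_0^7$.
\end{theorem}

\begin{proof}
For most $k$ all sites are admissible. Then $\Theta\subset F$ and $B_F=B_\Theta\oplus B_{F\setminus\Theta}$. Lemma \ref{L41} covers the first summand.

In the second summand, delete the off-diagonal entries that involve a site with $|T|>R^{0.2}$. Each of them has modulus at most $|V_Q|R^{-0.05}$, and $\sum_{|Q|\le M}|V_Q|\lesssim M^{3/2}$. So the deleted operator has norm $\tO(R^{-0.05})$. By Lemma \ref{L42}, the remaining operator is an orthogonal sum of scalars $\pm1$ and of direct summands of the matrices $B_{I(\ell)}$.

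If the direction of $\ell$ satisfies $|\nu|>M_0$, then $\|B_{I(\ell)}-J\|\le L^{-1/2}$ by \eqref{tail} with $Y=M_0$. For the $O(M_0^3)$ other directions we use Lemma \ref{L43} with $\ve=M_0^{-7}$. The mean number of bad lines is $\lesssim M_0^3(L^2M_0^{-7}+M_0^{-7/2})=o(1)$.

Thus for most $k$ all the blocks have inverses of norm at most $M_0^7$. Restoring the deleted entries at most doubles this bound.
\end{proof}

\section{The spectral shift}

We now eliminate the sites where $|T|$ is very small. Their coupling to the other sites need not be small in norm. However, the contributions of $Q$ and $-Q$ to the Schur complement nearly cancel.

\begin{lemma}\label{L51}
Suppose that all sites are admissible and that \eqref{tail} and \eqref{deep} hold for $Y=M_0,M,2M$. Let $Z$ be any reflection invariant subset of $\{|T|\le2R^{-0.1}\}$, and let $F$ be its complement. If $\|B_F^{-1}\|\le4M_0^7$ and $R$ is large, then
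\begin{equation}\label{shift}
N(\lambda,k)-N_0(\lambda,k)=n_-(B_F)-n_-(J_F),
\end{equation}
where $J_F$ is the restriction of $J$ to $F$.
\end{lemma}

\begin{proof}
For $\xi\in Z$ put $\beta_\xi=\min_{0<|Q|\le2M}|T(\xi+Q)|$. By \eqref{deep},
\begin{equation}\label{beta}
\sum_{\xi\in Z}\frac1{|T(\xi)|\beta_\xi}=\tO(1),\qquad \beta_\xi\ge R^{0.09}.
\end{equation}
In particular, distinct sites of $Z$ are more than $2M$ apart. They are not special. So their $2M$-neighbourhoods contain no threshold sites and no sites with $|m|\le M$. In these neighbourhoods the entries of $K_M$ are simply $V_Q|T(\zeta)T(\zeta+Q)|^{-1/2}$, $|Q|\le M$. We can therefore write
$$
J+K_M=\begin{pmatrix}B_F&G\\G^*&J_Z\end{pmatrix},\qquad B_F=J_F+A .
$$

The column $g_\xi$ of $G$ is supported within distance $M$ of $\xi$, and
$$
\|g_\xi\|^2\lesssim\frac1{|T(\xi)|\beta_\xi},\qquad \|AJ_Fg_\xi\|\lesssim\frac{M^{3/2}}{\beta_\xi}\|g_\xi\| .
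$$
By \eqref{beta}, $\|G\|_2=\tO(1)$ and $\|AJ_FG\|_2=\tO(R^{-0.09})$. The identity
$$
B_F^{-1}=J_F-B_F^{-1}AJ_F
$$
now gives $G^*B_F^{-1}G=G^*J_FG+o(1)$ in norm.

The columns of $G$ have disjoint supports, so $G^*J_FG$ is diagonal. Since $|V_Q|=|V_{-Q}|$, its entry at $\xi$ equals
$$
\frac1{2|T(\xi)|}\sum_{0<|Q|\le M}|V_Q|^2\,\frac{T(\xi+Q)+T(\xi-Q)}{T(\xi+Q)T(\xi-Q)} .
$$
The numerator is $2T(\xi)+2|Q|^2+O(1)=O(M^2)$. Hence the entry is $O(M^2|T(\xi)|^{-1}\beta_\xi^{-2})=\tO(R^{-0.09})$. We conclude that the Schur complement satisfies
$$
S=J_Z-G^*B_F^{-1}G=J_Z+o(1).
$$
Block elimination shows that $J+K_M$ is congruent to $B_F\oplus S$, and the congruence commutes with the reflection. Thus
\begin{equation}\label{inertia}
n_-(J+K_M)=n_-(B_F)+n_-(J_Z).
\end{equation}

It remains to pass from $K_M$ to $K$. Estimates \eqref{deep} and \eqref{tail} with $Y=M_0$ give $\|G\|^2\lesssim M_0^5$. The block inversion formula then yields $\|(J+K_M)^{-1}\|\lesssim M_0^{19}$. On the other hand, \eqref{tail} with $Y=M$ gives $\|K-K_M\|\le L^{3/2}M_0^{-20}$. So all operators on the segment from $J+K_M$ to $J+K$ are invertible, and $n_-$ is constant on this segment. Now \eqref{shift} follows from \eqref{ind} and \eqref{inertia}.
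\end{proof}

\noindent{\bf Proof of Theorem \ref{T4}.} Identify $\Lambda_{k+s}$ with $\Lambda_k$ by translation, and mark the objects that belong to $(\lambda',k+s)$ with a prime. The matrix $W$ and the classes of channels are the same for both systems.

The measure $\bP$ is translation invariant. So for most $k$ the conclusions of Lemma \ref{L31} with $Y=M_0,M,2M$ hold for both systems, and the conclusion of Theorem \ref{T44} holds for the first one. For both systems we use the sets $Z=\{|T|\le R^{-0.1}\}$ and $F=\Lambda_k\setminus Z$.

We have $|T'-T|\lesssim R^{-1}+|\eta|R^{-2}$. Therefore $|T'|\le2R^{-0.1}$ on $Z$, and $T'/T=1+O(R^{-0.9})$ uniformly on $F$. In particular $J_F'=J_F$. With $D=(T'/T)^{1/2}$ on $F$ we get
$$
DB_F'D=B_F+J_F(D^2-I)=B_F+O(R^{-0.9}).
$$
Hence $\|(B_F')^{-1}\|\le4M_0^7$ and $n_-(B_F')=n_-(B_F)$. Lemma \ref{L51} applies to both systems, and the right side of \eqref{shift} is the same for the two. \qed

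\medskip
\noindent{\bf Proof of Theorem \ref{T1}.} Take $\delta$ and $s$ from Theorem \ref{T3}, and put $\lambda_\pm=R^2\pm\delta/5$. By Theorems \ref{T3} and \ref{T4}, for every large $R$ there is a set of $k$ of measure at least $c/2$ on which
$$
n:=N(\lambda_-,k)=N(\lambda_+,k+s)+1 .
$$
For such $k$,
\begin{equation}\label{cross}
E_n(k)<\lambda_-<\lambda_+\le E_n(k+s).
\end{equation}
Since $E_n$ is continuous, the $n$-th band contains $[\lambda_-,\lambda_+]$. This is the interval of radius $\kappa/(5R)$ centred at $R^2$. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{T2}.} Let $\mathcal F$ be the Fermi curve at $\lambda=R^2$. By \eqref{cross}, the segment $[k,k+s]$ meets $\mathcal F$ for a set of $k$ of measure at least $c/2$. Cover $\mathcal F$ by sets of diameters $d_i\le|s|$. The points $k$ whose segment meets the $i$-th set have measure $\lesssim d_i|s|$. Hence $\sum d_i\gtrsim|s|^{-1}=\lambda/\kappa$, with a constant that depends only on $\Gamma$. \qed

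\section{Appendix}

\begin{lemma}\label{A1}
For an interval $I$, let $\mu(I)$ be the measure of $\{\theta\in[0,2\pi]:\cos\theta\in I\}$. Then $\mu(I)\lesssim|I|^{1/2}$. If $I$ and $I'$ are concentric and $2|I|\le|I'|\le1$, then
$$
\mu(I)\lesssim(|I|/|I'|)^{1/2}\mu(I').
$$
\end{lemma}

\begin{proof}
We may assume that $|I|\le1$ and that $I$ meets $[-1,1]$. Let $d$ be the distance from $I$ to $\{\pm1\}$. The density of $\mu$ is $2(1-x^2)^{-1/2}$, so $\mu(I)\lesssim|I|(d+|I|)^{-1/2}$. The set $I'\cap[-1,1]$ has length at least $|I'|/4$ and lies within distance $d+|I'|$ of $\{\pm1\}$. So $\mu(I')\gtrsim|I'|(d+|I'|)^{-1/2}$. Both claims follow.
\end{proof}

\begin{lemma}\label{A2}
Fix $A>0$ and $0<\ve<1/4$.

\noindent i) The number of couples $q,q'\in\Gamma^*$ with $|q|,|q'|\le D$ and $\bigl||q|^2-|q'|^2\bigr|\le A$ is $O(D^2\log^2D)$ for $D\ge2$.

\noindent ii) Let $g(z)=\sqrt{R^2-z_1^2}+\sqrt{R^2-z_2^2}$. The number of integer points $z\in[\ve R,(1-\ve)R]^2$ with $|g(z)-b|\le A/R$ is $O(R^{2/3})$, uniformly in $b$.
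\end{lemma}

\begin{proof}
i) Put $u=q+q'$ and $v=q-q'$, so that $|u\cdot v|\le A$. There are $O(D^2)$ solutions with $u=0$ or $v=0$. Otherwise $u,v$ are multiples of primitive vectors $u_0,v_0$ with $|u_0\cdot v_0|\le A$. By symmetry, let $|v_0|\asymp D_1$ and $|u_0|\asymp D_2$, where $D_1\le D_2$ are dyadic.

For fixed $v_0$, the vector $u_0$ lies in a rectangle centred at zero of area $O(D_2/D_1)$. If the lattice points of this rectangle are collinear, then at most two of them are primitive. If they are not, then triangulating their convex hull shows that there are $O(D_2/D_1)$ of them. So there are $O(D_1D_2)$ couples $(u_0,v_0)$. Each gives $O(D^2/(D_1D_2))$ couples $(u,v)$. It remains to sum over $D_1$ and $D_2$.

ii) We use Jarn\'\i k's argument [J]. Both first derivatives of $-g$ are $\asymp1$, and both eigenvalues of its Hessian are $\asymp1/R$. Hence the points in question are covered by $O(R/l)$ squares of side $l=cR^{1/3}$. In each square they lie in a strip of width $O(l^2/R)$. For small $c$, any three of them span a triangle of area $O(l^3/R)<1/2$, so they are collinear. Along a straight line we have $g''\le-c'/R$. So the condition $|g-b|\le A/R$ holds on at most two segments of bounded length. Thus each square contains $O(1)$ of the points.
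\end{proof}

The last lemma is a deterministic estimate of Wegner type (cf.\ [W]). Its right side involves only the energies at which the coupling is strong. This is what makes the summation over lines in Lemma \ref{L43} possible.

\begin{lemma}\label{A3}
Let $(t_n)$ be a finite real family with $\sup_e\sum_n(1+|t_n-e|)^{-1}\le A$. Let $W$ be a Hermitian matrix whose rows have $\ell^2$-norms at most $A$. Put $\tau(e)=\diag(t_n-e)$ and, for $e\notin\{t_n\}$,
$$
K(e)=|\tau(e)|^{-1/2}W|\tau(e)|^{-1/2},\qquad U=\{e:\|K(e)\|\ge1/4\}.
$$
For $0<\ve\le1/4$, let $X_\ve$ be the set of $e$ for which $\sign\tau(e)+K(e)$ has an eigenvalue in $[-\ve,\ve]$. There is $C=C(A)$ such that $X_\ve$ lies within distance $C$ of $\{t_n\}$, and
$$
|X_\ve\cap\Delta|\le C\ve\,|U\cap\Delta^*|,\qquad \Delta^*=\Delta+[-C,C],
$$
for each interval $\Delta$ of length at most $1$.
\end{lemma}

\begin{proof}
Constants in this proof depend only on $A$. For every $e$ and $\psi$,
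\begin{equation}\label{form}
\|W\psi\|\le A\|\psi\|_{\ell^1}\le A^{3/2}\langle(1+|\tau(e)|)\psi,\psi\rangle^{1/2}.
\end{equation}
In particular $\pm W\le\frac14|\tau(e)|+C$. For $|t|\le\ve$ put
$$
P(e,t)=\tau(e)+t|\tau(e)|+W .
$$
If $e\in X_\ve$, then $P(e,t)$ is singular for some such $t$.

The $j$-th eigenvalue of $P(e,t)$ is non-decreasing in $t$, and it decreases in $e$ at a rate between $3/4$ and $5/4$. So it has a unique zero $e_j(t)$, which is a non-decreasing Lipschitz function of $t$. We also have
$$
\tau-\tfrac12|\tau|-C\le P\le\tau+\tfrac12|\tau|+C .
$$
By the min-max principle, $e_j(t)$ lies within $2C$ of the $j$-th smallest $t_n$. This proves the first claim. It also shows that only $O(1)$ of the functions $e_j$ take values in $\Delta$.

Let $e=e_j(t)\in\Delta$, let $\psi$ be a unit null vector of $P(e,t)$, and put $\sigma=\langle|\tau(e)|\psi,\psi\rangle$. By \eqref{form},
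$$
\tfrac34\sigma\le\tfrac34\|\tau(e)\psi\|\le\|W\psi\|\lesssim(1+\sigma)^{1/2}.
$$
Hence $\sigma\lesssim1$. Let $J=\sign\tau(e)$, with $\sign0=1$. For every $e'\notin\{t_n\}$,
$$
\tfrac34\sigma\le|\langle W\psi,J\psi\rangle|\le\|K(e')\|\,\langle|\tau(e')|\psi,\psi\rangle\le\|K(e')\|\,(\sigma+|e'-e|).
$$
So all but finitely many points of $(e-\sigma,e+\sigma)$ belong to $U$. Therefore $\sigma\le|U\cap\Delta^*|$, if the constant in $\Delta^*$ is large enough.

Suppose in addition that $e_j$ is differentiable at $t$. Choose $t'\to t$ and unit null vectors $\psi'$ of $P(e_j(t'),t')$ that converge. Their limit $\psi$ is a null vector of $P(e,t)$. With $e'=e_j(t')$ we have
$$
0=\langle(P(e',t')-P(e,t))\psi',\psi\rangle
=(t'-t)\langle|\tau(e')|\psi',\psi\rangle-(e'-e)\langle D'\psi',\psi\rangle,
$$
where $D'$ is diagonal with entries in $[3/4,5/4]$. In the limit we get
$$
\frac{de_j}{dt}\le\tfrac43\sigma\le\tfrac43|U\cap\Delta^*| .
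$$
Integrate over $\{t\in[-\ve,\ve]:e_j(t)\in\Delta\}$ and sum over the $O(1)$ relevant indices $j$.
\end{proof}

\bigskip
\noindent{\bf References}
\medskip

\noindent[Be] Beeken, C. B. E.: Periodic Schr\"odinger operators in dimension two: constant magnetic fields and boundary value problems. PhD thesis, University of Sussex, 2002.

\noindent[Bo] Borisov, D. I.: Bethe--Sommerfeld conjecture for periodic Schr\"odinger operators in strip. J. Math. Anal. Appl. 479 (2019); arXiv:1806.09292.

\noindent[CK] Chelkak, D., Korotyaev, E.: Spectral estimates for Schr\"odinger operator with periodic matrix potentials on the real line. arXiv:math/0508568.

\noindent[DT] Dahlberg, B. E. J., Trubowitz, E.: A remark on two dimensional periodic potentials. Comment. Math. Helv. 57 (1982), 130--134.

\noindent[EGST] Exner, P., Gawlista, R., \v Seba, P., Tater, M.: Point interactions in a strip. Ann. Physics 252 (1996), 133--179.

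\noindent[HM] Helffer, B., Mohamed, A.: Asymptotic of the density of states for the Schr\"odinger operator with periodic electric potential. Duke Math. J. 92 (1998), 1--60.

\noindent[J] Jarn\'\i k, V.: \"Uber die Gitterpunkte auf konvexen Kurven. Math. Z. 24 (1926), 500--518.

\noindent[Ka] Karpeshina, Yu. E.: Perturbation theory for the Schr\"odinger operator with a periodic potential. Lecture Notes in Math. 1663, Springer, Berlin, 1997.

\noindent[Ku] Kuchment, P.: An overview of periodic elliptic operators. Bull. Amer. Math. Soc. 53 (2016), 343--414.

\noindent[MV] Maksudov, F., Veliev, O.: Spectral analysis of differential operators with periodic matrix coefficients. Differential Equations 25 (1989), 271--277.

\noindent[P] Parnovski, L.: Bethe--Sommerfeld conjecture. Ann. Henri Poincar\'e 9 (2008), 457--508.

\noindent[PS] Parnovski, L., Sobolev, A. V.: Lattice points, perturbation theory and the periodic polyharmonic operator. Ann. Henri Poincar\'e 2 (2001), 573--581.

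\noindent[RS] Reed, M., Simon, B.: Methods of modern mathematical physics IV. Analysis of operators. Academic Press, New York, 1978.

\noindent[S1] Skriganov, M. M.: Proof of the Bethe--Sommerfeld conjecture in dimension two. Soviet Math. Dokl. 20 (1979), 956--959.

\noindent[S2] Skriganov, M. M.: The spectrum band structure of the three-dimensional Schr\"odinger operator with periodic potential. Invent. Math. 80 (1985), 107--121.

\noindent[T] Thomas, L. E.: Time dependent approach to scattering from impurities in a crystal. Comm. Math. Phys. 33 (1973), 335--343.

\noindent[V] Veliev, O. A.: Asymptotic formulas for the eigenvalues of a periodic Schr\"odinger operator and the Bethe--Sommerfeld conjecture. Funct. Anal. Appl. 21 (1987), 87--100.

\noindent[W] Wegner, F.: Bounds on the density of states in disordered systems. Z. Phys. B 44 (1981), 9--15.

\end{document}
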